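\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HF}{H_{\mathrm F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Topological Micromotion in Any Dimension and with Arbitrary Band Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Floquet Hamiltonians of a $d$-dimensional driven lattice, taken at all initial times, form a $(d+1)$-dimensional Hamiltonian. Its topology has been proposed as the origin of anomalous edge states, a link that is understood for isolated bands with zero Chern number in two dimensions. Here we find exactly which edge indices this family determines, for any dimension, any number of bands and any pattern of band crossings. We collect the Floquet eigenstates at all momenta into one space, and we prove that a combination of edge indices is fixed by the family, stably under small errors, if and only if the corresponding Berry class vanishes on every $d$-dimensional cycle of that space. Otherwise the combination is unbounded among drives with arbitrarily close families. For a generic drive the space is a smooth manifold, even at band crossings. An Abelian Hopf-type integral over it then gives all strong and weak indices, up to the Chern numbers of isolated band groups. As examples, a single Dirac point erases the index in two dimensions, Weyl points erase nothing in three, and the effect of a nodal line depends on whether it winds around the Brillouin zone.
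\end{abstract}

\maketitle

\section{Introduction}

Periodic driving is now a standard tool for creating band structures that static systems do not offer~\cite{Bukov,Eckardt}. A prominent example is the anomalous Floquet insulator, which carries chiral edge states although none of its bands has a Chern number~\cite{Kitagawa,Rudner,Nathan}, and which has been realized with ultracold atoms~\cite{Wintersperger}.

Consider an $N$-band Bloch Hamiltonian $H(\bk,t)$ with period $T=2\pi/\omega$ and evolution operator $U(\bk,t)$. We place the zero of energy in the quasienergy gap of interest. The Floquet Hamiltonian with initial time $\alpha/\omega$ is defined by
\begin{equation}
e^{-i\HF(\bk,\alpha)T}=U(\bk,T+\alpha/\omega)\,U^\dagger(\bk,\alpha/\omega),
\end{equation}
with its spectrum in $(0,\omega)$. Writing $H_0(\bk)=\HF(\bk,0)$, we have
\begin{equation}
\HF=R\,H_0R^\dagger,\qquad R(\bk,\alpha)=U(\bk,\alpha/\omega)\,e^{i\alpha H_0(\bk)/\omega}.
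\end{equation}
The micro-motion operator $R$ is the identity at $\alpha=0$ and $2\pi$, and its winding numbers count the edge states~\cite{Rudner,Fruchart,Sadel}. However, the family $\HF$ holds less information than $R$. It records the quasienergies and the Floquet eigenspaces at all times, but neither the phases that the states acquire nor the way degenerate states rotate into one another.

Xu, Zheng and Zhai~\cite{XZZ} proposed to treat $\alpha$ as an extra momentum and to explain the edge states by the topology of $\HF(\bk,\alpha)$. They supported this with two-band models in two dimensions, where the invariant is a Hopf number, and left more bands as an open problem. Earlier, \"Unal, Eckardt and Slager had identified the winding number of a two-band drive with a Hopf number of its micro-motion~\cite{Unal}. Lapierre, Neupert and Trifunovic extended the Hopf number to $N$ mutually gapped bands with zero Chern numbers and related it to anomalous Floquet insulators~\cite{Lapierre}. Nonzero Chern numbers are known to make the Hopf number ambiguous~\cite{Kennedy}. Other recent approaches to the two-dimensional index use the response to a magnetic field or the area swept by the micro-motion~\cite{Peralta,Schindler,Asteria}.

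All these Hopf constructions need every band to be isolated. Above two dimensions this is a serious restriction, because band crossings become stable. If crossings are simply allowed, the space of Hamiltonians is contractible, and ordinary homotopy theory gives no invariant at all.

In this work we give a necessary and sufficient condition for the family $\HF$ to determine an edge index. It holds for all $d$ and $N$, with no assumption on degeneracies or Chern classes. It shows that the proposal of Ref.~\cite{XZZ} is correct for generic drives, up to the Chern numbers of isolated band groups, and it identifies every case in which the family loses an index. We also give a formula for the indices that remains valid in the presence of generic band crossings. The proofs are in the Appendices.

\section{General Theory}

Let $X=\mathbb T^d$ be the Brillouin zone. A drive is smooth in $\bk$ and piecewise smooth in $t$, and no symmetry is imposed. Drives that we compare have the same $N$ and $T$ and a gap at zero. Every pair $(R,H_0)$ with this smoothness comes from a drive, namely the one with $U=R(\bk,\omega t)e^{-iH_0t}$.

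For a unitary matrix function $V$, the closed forms
\begin{equation}
w_m(V)=\frac{m!}{(2m+1)!\,(2\pi i)^{m+1}}\operatorname{tr}(V^{-1}dV)^{2m+1}
\end{equation}
have cohomology classes that add under products of unitaries and vanish for $m\ge N$. By a \emph{loop} we mean a continuous $V(\bk,\alpha)$ that is the identity at $\alpha=0$ and $2\pi$. Integrating over $\alpha$ gives classes $\nu_m(V)\in H^{2m}(X;\mathbb Q)$, and we put $\nu(V)=\sum_m\nu_m(V)$. The normalization is such that $\nu(e^{i\alpha\Pi})=\ch(\Pi)$, the Chern character of a projector $\Pi(\bk)$.

The \emph{edge class} of the drive is $\nu=\nu(R)$. For a set $I$ of $2m$ momentum directions, the integer
\begin{equation}
W_I=\int_{\mathbb T^I}\nu_m
\end{equation}
is a strong ($2m=d$) or weak ($0<2m<d$) edge index. We use the bulk-edge correspondence of Ref.~\cite{Sadel}: at a boundary normal to a direction $i\in I$, $W_I$ equals, up to an orientation sign, the odd Chern number of the in-gap boundary states over the momenta $I\setminus\{i\}$. For $d=2$ this is the net number of chiral edge modes~\cite{Rudner}. The number $\nu_0$ is the winding of $\det R$ and is not an edge index.

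Let $\|\cdot\|$ denote the operator norm, maximized over $\bk$ and $\alpha$. We say that a linear combination of the $W_I$ is \emph{determined} by $\HF$ if, for some $\delta>0$, it has the same value for all drives with $\|\HF'-\HF\|<\delta$. The drives themselves need not be close. Any invariant of the $(d+1)$-dimensional Hamiltonian that counts edge states and is stable under small errors must have this property.

The central object is the \emph{eigenstate space}
\begin{equation}
\ZZ=\{(\bk,[\psi])\in X\times\PP:\ \psi\text{ is an eigenvector of }H_0(\bk)\},\qquad \PP=\mathbb{CP}^{N-1}.
\end{equation}
Over momenta without degeneracy it consists of $N$ copies of the Brillouin zone. A $j$-fold level contributes a whole $\mathbb{CP}^{j-1}$. Let $x\in H^2(\PP)$ be the class of the Berry curvature $\frac{i}{2\pi}\langle d\psi|d\psi\rangle$. To $\gamma=\sum_{m<N}\gamma_m$, with $\gamma_m\in H^{2m}(X;\mathbb Q)$, we attach the class
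\begin{equation}
\hat\gamma=\sum_{m=0}^{N-1}m!\,\gamma_m\,x^{N-1-m}\in H^{2N-2}(X\times\PP;\mathbb Q).
\end{equation}
The map $\gamma\mapsto\hat\gamma$ is a bijection, and we define
\begin{equation}
\Gamma=\{\gamma:\ \hat\gamma\text{ vanishes on }(X\times\PP)\setminus\ZZ\}.\label{Gamma}
\end{equation}

This space has a simple meaning whenever $\ZZ$ is a subpolyhedron of $X\times\PP$. That includes all drives with finite-range hopping, for which $H_0$ is real analytic. By Poincar\'e duality, $\gamma\in\Gamma$ if and only if there is a rational $d$-cycle $z$ in $\ZZ$ with
\begin{equation}
\int_X\gamma_m\wedge\kappa=\frac1{m!}\int_z x^m\wedge\kappa\label{cycle}
\end{equation}
for all $m$ and all constant $(d-2m)$-forms $\kappa$ on $X$. Thus $\Gamma$ consists of the Chern characters of the $d$-cycles of eigenstates. An isolated band is one such cycle, and degeneracies can create others.

\medskip\noindent\textbf{Theorem 1.} \emph{For every drive the following hold.}

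\emph{(a) There is a $\delta>0$, depending only on $H_0$, such that every drive with $\|\HF'-\HF\|<\delta$ has $\nu'-\nu\in\Gamma$.}

\emph{(b) For every $\gamma\in\Gamma$ and every $\delta>0$ there is an integer $n\ge1$ with the following property. For each $q\in\mathbb Z$, some drive with finite-range hopping has $\|\HF'-\HF\|<\delta$ and $\nu'-\nu=qn\gamma$.}

\emph{Hence a linear combination of edge indices is determined by $\HF$ if and only if it vanishes on $\Gamma$. Otherwise it is unbounded in every neighborhood of $\HF$.}

\medskip
The idea is as follows. Two drives with nearly equal families differ by a loop $V=R^\dagger R'$ that nearly commutes with $H_0$. We represent $\nu(V)$ by the set of states that solve $V\psi=-\lambda H_0^{1/2}\psi$ for some $\lambda>0$. Such states have a small energy variance, so this set lies close to $\ZZ$, which gives (a). For (b) we start from a class supported on $\ZZ$ and build $V$ cell by cell.

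Part (a) also gives homotopy invariance. Along a continuous path of families, a combination of indices that vanishes on each $\Gamma$ is constant, even if the underlying drives vary discontinuously. In the opposite direction, one degenerate momentum can be enough to lose an index completely.

\medskip\noindent\textbf{Proposition.} \emph{Let $d=2m$, and suppose that $H_0$ has a level of multiplicity greater than $m$ at some momentum. Then drives with families arbitrarily close to $\HF$ realize every integer value of the strong index, with all weak indices unchanged.}

\section{Hopf Micro-motion on the Eigenstate Manifold}

We now turn to generic drives. The set $\ZZ$ is the zero set of the vector field $\xi=(1-\psi\psi^\dagger)H_0\psi$ along $\PP$, where $\psi$ is normalized. We call a Hermitian matrix function, and a drive with this $H_0$, \emph{regular} if $\xi$ vanishes transversally. Regular drives are open and dense for every $d$ and $N$ (Appendix~\ref{appC}). In two dimensions regularity means that there are no degeneracies. In three dimensions it means that all degeneracies are linear Weyl points.

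For a regular drive, $\ZZ$ is a smooth closed oriented $d$-manifold. At a Weyl point, for example, the two bands are joined by a smooth neck whose waist is the Bloch sphere of the degenerate level. A \emph{band group} is a maximal set of consecutive bands that are linked by touchings. Let $\Pi_1,\dots,\Pi_r$ be the projectors of $H_0$ onto the band groups.

\medskip\noindent\textbf{Theorem 2.} \emph{For a regular drive there is a $\delta>0$ such that every drive with $\|\HF'-\HF\|<\delta$ has}
\begin{equation}
\nu'-\nu=\sum_{b=1}^r q_b\ch(\Pi_b),\qquad q_b\in\mathbb Z.\label{lattice}
\end{equation}
\emph{Every choice of the $q_b$ occurs, even with $\HF'=\HF$. In particular, all strong and weak indices are determined if and only if no band group has a nonzero Chern number.}

\medskip
The last condition always holds when all the bands form a single group. Since $R$ can be chosen independently of $H_0$, the indices obtained in this way are in general nonzero.

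To compute the indices from the family, we make two choices. First, follow each eigenline as $\alpha$ varies. For a nondegenerate level this only requires $\HF$. Nondegenerate points are dense in $\ZZ$, so continuity fixes the transport everywhere. Choose a \emph{gauge}, that is, a unit vector $u(\alpha,\bk,\psi)$ in the transported line that is smooth on $S^1\times\ZZ$, linear in $\psi$, and equal to $\psi$ at $\alpha=0$. Gauges exist, since $u=R\psi$ is one. Define on $S^1\times\ZZ$
\begin{equation}
a=\frac{i}{2\pi}\big(\langle u|du\rangle-\langle\psi|d\psi\rangle\big),\qquad
F_0=\frac{i}{2\pi}\langle d\psi|d\psi\rangle,\qquad F=F_0+da.
\end{equation}
Second, regard the $\alpha$ circle as the boundary of a disk $D$. Extend $\HF$ to any regular Hermitian function on $D\times X$ that is independent of the radius near the boundary. Such extensions always exist, and their eigenvalues are unrestricted. Let $\tilde\ZZ$ be the eigenstate manifold of the extension, and $\tilde F=\frac{i}{2\pi}\langle d\psi|d\psi\rangle$ its Berry curvature.

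\medskip\noindent\textbf{Theorem 3.} \emph{Let the drive be regular and smooth in time. For every gauge there are integers $q_b$ such that $\nu^u=\nu+\sum_bq_b\ch(\Pi_b)$ satisfies}
\begin{equation}
\int_X\nu^u_m\wedge\kappa=\frac{1}{(m+1)!}\left[\int_{\tilde\ZZ}\tilde F^{m+1}\wedge\kappa-\int_{S^1\times\ZZ}a\wedge\sum_{j=0}^mF^j\wedge F_0^{m-j}\wedge\kappa\right]\label{hopf}
\end{equation}
\emph{for all $m$ and all constant $(d-2m)$-forms $\kappa$. The integers are}
\begin{equation}
q_b=\frac{\bar E-\epsilon}{\omega}-\oint_{S^1}a,\label{qb}
\end{equation}
\emph{evaluated for any one Floquet state of the group $b$, with quasienergy $\epsilon$ and time-averaged energy $\bar E$.}

\medskip
Degenerate points have measure zero in $\ZZ$ and $\tilde\ZZ$. Each term of Eq.~(\ref{hopf}) is therefore a sum over the $N$ bands of an absolutely convergent Abelian integral. Equation~(\ref{qb}) is the usual relation between the average energy and the geometric phase~\cite{Schindler}. It shows that the family, together with one average energy per band group, gives every edge index with no ambiguity.

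For $d=N=2$ and zero Chern number, $\tilde F^2=0$ because the Bloch sphere is two-dimensional. We can choose a global gauge in which the two bands have opposite Berry connections $\pm A$, with $A=\frac{i}{2\pi}\langle u|du\rangle$. Dropping an exact form from Eq.~(\ref{hopf}) leaves $W_{12}=-\int A\wedge dA$, which is the Hopf number of Refs.~\cite{XZZ,Unal}.

\section{Examples}

We now evaluate $\Gamma$ for two classes of models, both of which include drives that are not regular. Since $\Gamma$ depends only on $H_0$, the results hold for every micro-motion operator.

\medskip\noindent\textbf{Example I.} Take two bands in any dimension, $H_0=\epsilon_0(\bk)+\mathbf h(\bk)\cdot\boldsymbol\sigma$. Let $X^\circ$ be the set where $\mathbf h\ne0$, assumed nonempty and connected. Let $c\in H^2(X^\circ;\mathbb Q)$ be the Chern class of the lower band.

In terms of the Bloch vector $\mathbf n$, the complement of $\ZZ$ is the set $\mathbf h\times\mathbf n\ne0$. It retracts onto the circle bundle $\mathbf n\perp\mathbf h$ over $X^\circ$. On this bundle, a rotation through the direction of $\mathbf h$ deforms $\mathbf n$ into $-\mathbf n$, so $x=-x=0$ rationally. The Euler class of the bundle is $\pm2c$. By the Gysin sequence, a class in $H^2(X^\circ;\mathbb Q)$ vanishes on the bundle exactly when it is a multiple of $c$. Since $\hat\gamma=\gamma_0x+\gamma_1$, we obtain
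\begin{equation}
\Gamma=\{\gamma_0+\gamma_1:\ \gamma_1|_{X^\circ}\in\mathbb Q\,c\}.\label{twoband}
\end{equation}

In two dimensions without nodes, $W_{12}$ is determined exactly when the Chern number is zero, as it is in the models of Ref.~\cite{XZZ}. With even one Dirac point, $H^2(X^\circ)=0$, and $W_{12}$ is never determined.

In three dimensions with Weyl points, $c$ has a flux through a small sphere around a node, whereas $\gamma_1$ has none. Hence $\gamma_1|_{X^\circ}=0$. The coordinate two-tori can be moved off the nodes, so $\gamma_1=0$ and all three indices are determined.

For nodal lines, consider
\begin{equation}
\mathbf h=J\big(\sin k_1,\ \mu-\cos k_1-\cos k_2-\tfrac12\cos k_3,\ 0\big),
\end{equation}
with $\epsilon_0=\omega/2$ and small $J>0$. Here $c=0$, because $\mathbf h$ stays in a plane. For $3/2<\mu<5/2$ the nodes form one contractible ring. The tori $k_1=\pi/2$, $k_2=\pi$ and $k_3=\pi$ all avoid it, so all three indices are determined. For $1/2<\mu<3/2$ the nodes form two lines that wind along $k_3$. The first two tori still avoid them, so $W_{23}$ and $W_{13}$ remain determined. The class dual to either line is $\pm dk_1\wedge dk_2/4\pi^2$ and vanishes on $X^\circ$, so $W_{12}$ is lost. The change occurs at $\mu=3/2$, where the ring reconnects while the gap at zero stays open.

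\medskip\noindent\textbf{Example II.} Take $H_0=\sum_b\epsilon_b(\bk)\Pi_b(\bk)$, where the level $\epsilon_b$ is $n_b$-fold degenerate everywhere and different levels never touch. Let $E_b$ be the corresponding bundles. Then $\ZZ$ is the disjoint union of the projective bundles $\PP(E_b)$, and $\Gamma$ is the sum of their contributions $\Gamma_b$.

A $d$-cycle of $\PP(E_b)$ is dual to a class $\beta$ of degree $2n_b-2$, and Eq.~(\ref{cycle}) says that $m!\,\gamma_m$ is the fiber integral of $\beta x^m$. The cohomology of $\PP(E_b)$ is free over that of $X$ with basis $1,\dots,x^{n_b-1}$, and $\sum_l(-1)^lc_l(E_b)x^{n_b-l}=0$. Therefore $\gamma_0,\dots,\gamma_{n_b-1}$ are arbitrary, and the other components follow from them:
\begin{equation}
\Gamma_b=\Big\{\gamma:\ \sum_{l=0}^{n_b}(-1)^l(m-l)!\,c_l(E_b)\,\gamma_{m-l}=0\ \text{ for all }m\ge n_b\Big\}.
\end{equation}
This constant-multiplicity case can also be approached through the known rational homotopy of gauge groups~\cite{Klein}.

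If all Chern classes vanish, there is a sharp threshold:
\begin{equation}
W_I\text{ is determined}\iff\max_b n_b\le|I|/2.
\end{equation}
Doubly degenerate bands therefore hide the two-dimensional index completely. In four dimensions they hide all six weak indices but leave the strong index visible.

\section{Conclusion and Discussion}

We have shown that the information carried by $\HF(\bk,\alpha)$ about edge states is governed by the $d$-cycles of the eigenstate space. An index is stably determined exactly when it vanishes on these cycles. For generic drives the only cycles are the band groups, and Eq.~(\ref{hopf}) then computes the indices in every dimension. What survives a band crossing is not an ordinary homotopy invariant of a $(d+1)$-dimensional Hamiltonian. It relies on the spectrum being independent of $\alpha$.

Our results concern noninteracting, translation-invariant systems without symmetry constraints. Theorem 1(b) realizes $\Gamma$ only up to an integer multiple, which may depend on $\delta$. This is enough to decide which indices are determined, but the exact set of possible values is found here only in Theorem 2 and the Proposition. The drives in Theorem 1(b) may also need longer and stronger hopping as $\delta$ decreases, so prior bounds on the drive could restore an index. The other symmetry classes and disordered systems remain open.

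\appendix

\section{A Localized Form of the Winding Number}\label{appA}

We use \v Cech cohomology, with rational coefficients unless stated otherwise, and $H_c$ denotes compact supports. Thom classes, Chern classes and duality are used in their textbook forms~\cite{BottTu,Spanier}. We also use the following results of Bott and Serre~\cite{Bott,Serre}. For $m<n$, $\pi_{2m+1}(U(n))=\mathbb Z$, and a generator has $\int w_m=\pm1$. All other homotopy groups of $U(n)$ are finite.

Let $Y$ be a compact polyhedron, and let $V$ and $\Phi$ be continuous $N\times N$ matrix functions on $Y$, with $V$ unitary and $\Phi$ positive definite. Let $L$ be the tautological line bundle on $\PP$, so that $x=c_1(L)$. The formula
\begin{equation}
S:\ \psi\mapsto(1-s)\Phi\psi+sV\psi
\end{equation}
defines a section of $L^*\otimes\mathbb C^N$ over $Y\times\PP\times[0,1]$. It has no zeros at $s=0$, at $s=1$, or where $V=1$. Its zeros project onto the compact \emph{crossing set} in $Y\times\PP$, defined by
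\begin{equation}
V\psi=-\lambda\Phi\psi\quad\text{for some }\lambda>0.\label{cross}
\end{equation}
For $\Phi=1$ this is the familiar condition that an eigenvalue crosses the branch cut (compare Ref.~\cite{Nathan}). The freedom to choose $\Phi$ is what will locate the crossing set near $\ZZ$.

Suppose that the crossing set lies in an open set $O\subset Y\times\PP$. Pulling back the Thom class by $S$ gives an integral class
\begin{equation}
\theta(V)\in H_c^{2N}\big(O\times(0,1)\big)=H_c^{2N-1}(O).
\end{equation}
It is compatible with enlarging $O$ and with restriction to closed subsets of $Y$. It is unchanged by deformations of $V$ and $\Phi$ that keep the crossing set in $O$.

\medskip\noindent\textbf{Lemma 1.} \emph{The image of $\theta(V)$ in $H^{2N-1}(Y\times\PP)$ is $\pm\sum_{m<N}m!\,w_m(V)\,x^{N-1-m}$, with a sign that depends only on $N$.}

\smallskip\noindent\emph{Proof.} We may deform $\Phi$ to $1$, and by naturality we may take $Y=U(N)$. Glue $(y,0,v)$ to $(y,1,Vv)$ to obtain a rank-$N$ bundle $\mathcal E$ over $Y\times S^1$. Then $S$ is a section of $L^*\otimes\mathcal E$, so $\theta(V)$ times the class $[ds]$ of the circle is the Euler class
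\[
c_N(L^*\otimes\mathcal E)=\sum_{j=1}^Nc_j(\mathcal E)(-x)^{N-j}.
\]
Here we used $x^N=0$. Each $c_j(\mathcal E)$ with $j\ge1$ is a multiple of $[ds]$, so their products vanish. Newton's identities then give $c_{m+1}=(-1)^mm!\ch_{m+1}$.

To find $\ch_{m+1}$, use the connection $d+\chi B$, where $B=V^{-1}dV$ and $\chi$ runs between $0$ and $1$ along the circle. Its curvature is $\Omega=d\chi\wedge B+(\chi^2-\chi)B^2$. Since $\int_0^1(\chi-\chi^2)^md\chi=m!^2/(2m+1)!$, we get
\begin{equation}
\int_{\chi=0}^{1}\frac1{(m+1)!}\operatorname{tr}\Big(\frac{i\Omega}{2\pi}\Big)^{m+1}=-w_m(V).\label{clutch}
\end{equation}
The sign does not depend on $m$, and substitution proves the lemma. \hfill$\square$

\medskip
From now on $\Phi=H_0^{1/2}$. Let $V$ be a loop whose crossing set, for all $\alpha$, lies in an open set $O\subset X\times\PP$. There are no crossings at $\alpha=0$ or $2\pi$, so integrating $\theta(V)$ over $\alpha$ gives
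\begin{equation}
\zeta(V)\in H_c^{2N-2}(O).
\end{equation}
This class is additive under concatenation of loops. By Lemma 1 we can fix its overall sign so that its image in $H^{2N-2}(X\times\PP)$ is $\widehat{\nu(V)}$. The class $\zeta(V)$ is defined in the same way for loops over a subcomplex of $X$.

\section{Proof of Theorem 1 and the Proposition}\label{appB}

\subsection{Part (a)}

Let $\|\HF'-\HF\|<\delta$ and put $V=R^\dagger R'$, so that $\nu(V)=\nu'-\nu$. We have $VH_0'V^\dagger-H_0=R^\dagger(\HF'-\HF)R$ and $\|H_0'-H_0\|<\delta$. Hence $\|[V,H_0]\|<2\delta$.

Let a unit vector $\psi$ solve Eq.~(\ref{cross}), and write $\langle\cdot\rangle$ for expectation values in $\psi$. Taking norms gives $\lambda^2\langle H_0\rangle=1$. Therefore $\langle V^\dagger H_0V\rangle=\lambda^2\langle H_0^2\rangle=\langle H_0^2\rangle/\langle H_0\rangle$, and
\begin{equation}
\Var\equiv\langle H_0^2\rangle-\langle H_0\rangle^2=\langle H_0\rangle\,\langle V^\dagger H_0V-H_0\rangle<2\omega\delta.\label{var}
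\end{equation}
Thus $\widehat{\nu(V)}$ has compact support in $\{\Var<2\omega\delta\}$.

Let $K_\rho\subset H^{2N-2}(X\times\PP)$ consist of the classes that vanish on all cycles in $\{\Var\ge\rho\}$. These finite-dimensional spaces decrease as $\rho\downarrow0$, so they are constant for $\rho\le\rho_0$, for some $\rho_0>0$. Since $\ZZ=\{\Var=0\}$, every cycle in the complement of $\ZZ$ lies in one of the sets $\{\Var\ge\rho\}$. Hence $K_{\rho_0}=\{\hat\gamma:\gamma\in\Gamma\}$, and (a) holds with $\delta=\rho_0/2\omega$. \hfill$\square$

\subsection{Part (b)}

We construct the loop by obstruction theory. Douglas and Kaminker used a skeleton-by-skeleton argument with bounded multiplicities for a different problem~\cite{Douglas}.

\emph{Step 1: blocks.} Fix $\eta>0$, and let $\epsilon_1\le\dots\le\epsilon_N$ be the eigenvalues of $H_0$. Triangulate $X$ so finely that each gap $\epsilon_{j+1}-\epsilon_j$ varies by less than $\eta$ on every closed simplex $\sigma$. On $\sigma$, cut the spectrum at those gaps that are at least $\eta$ throughout $\sigma$. This divides the bands into blocks, which have continuous projectors on $\sigma$ and width less than $2N\eta$. The blocks of a face of $\sigma$ refine those of $\sigma$.

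Let $G_\sigma(\bk)$ be the group of unitaries that preserve each block of $\sigma$. Call a loop \emph{admissible} if $V(\bk,\alpha)\in G_\sigma(\bk)$ whenever $\bk\in\sigma$. By the refinement property, it is enough to check this for the smallest simplex containing $\bk$. Admissible loops form a group, and they satisfy
\begin{equation}
\|[V,H_0]\|\le2N\eta.\label{comm}
\end{equation}
If an admissible $V$ satisfies Eq.~(\ref{cross}), then each nonzero block component $\psi_b$ has $\langle\psi_b|H_0|\psi_b\rangle/\|\psi_b\|^2=\lambda^{-2}$. Different blocks occupy disjoint energy intervals, so $\psi$ lies in a single block.

Let $C_\sigma\subset\sigma\times\PP$ be the closed set where no block of $\sigma$ carries more than $2/3$ of the weight $\|\psi\|^2$. Put
\[
O=(X\times\PP)\setminus\bigcup_\sigma C_\sigma.
\]
By the refinement property, $(\bk,[\psi])\in O$ exactly when some block of the smallest simplex containing $\bk$ has weight greater than $2/3$. So $O$ is open, and it contains $\ZZ$ and the crossing set of every admissible loop. The product of two admissible loops is homotopic to their concatenation through admissible loops. Hence $V\mapsto\zeta(V)\in H_c^{2N-2}(O)$ is a homomorphism.

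\emph{Step 2: one simplex.} Choose a continuous frame over $\sigma$ adapted to its blocks, whose sizes we call $n_b$. In this frame $G_\sigma=\prod_bU(n_b)$. The part of $O$ over $\sigma$ lies in $\sigma\times O_\sigma$, with equality over the interior $\sigma^\circ$. Here $O_\sigma\subset\PP$ is the disjoint union of the sets $O_b=\{\|\psi_b\|^2>\frac23\|\psi\|^2\}$. By contracting $\sigma$ we can deform $\Phi$ to a constant, while all crossings stay within single blocks. Integrating $\theta$ over a sphere $S^l$, $l\ge1$, then gives a homomorphism
\begin{equation}
\theta_l:\ \pi_l(G_\sigma)\otimes\mathbb Q\to H_c^{2N-1-l}(O_\sigma).\label{local}
\end{equation}

This map is an isomorphism. Indeed, $O_b$ is an oriented manifold of dimension $2N-2$ that retracts onto $\mathbb{CP}^{n_b-1}$. The right side is therefore $\bigoplus_bH_{l-1}(\mathbb{CP}^{n_b-1})$. For even $l$ both sides vanish. For $l=2m+1$ both have one generator for each block with $n_b>m$. The Bott generator of such a block is the identity on the other blocks, so its crossings lie in $O_b$. Its class is nonzero by Lemma 1. Thus $\theta_l$ maps a basis to a basis.

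\emph{Step 3: induction.} Let $\gamma\in\Gamma$. The class $\hat\gamma$ vanishes on an open set that contains the complement of $O$. It is therefore the image of some $\zeta\in H_c^{2N-2}(O)$.

Let $X_p$ be the $p$-skeleton, and $O_p$ the part of $O$ over it. We claim that for each $p$ some positive multiple of $\zeta|_{O_p}$ equals $\zeta(V)$ for an admissible loop $V$ over $X_p$. This is trivial for $X_{-1}=\emptyset$. For the inductive step, use the exact sequence of the closed subset $O_{p-1}\subset O_p$,
\begin{equation}
\bigoplus_\sigma H_c^{2N-2-p}(O_\sigma)\to H_c^{2N-2}(O_p)\to H_c^{2N-2}(O_{p-1})\xrightarrow{\ \partial\ }\bigoplus_\sigma H_c^{2N-1-p}(O_\sigma).\label{les}
\end{equation}
The sums run over the $p$-simplices, and we used $H_c^j(\sigma^\circ\times O_\sigma)=H_c^{j-p}(O_\sigma)$.

Let $V$ be given over $X_{p-1}$ with $\zeta(V)=n\zeta|_{O_{p-1}}$. If $p=0$, extend it by the identity. If $p\ge1$, then $V$ on $\partial\sigma\times[0,2\pi]$ and the identity on $\sigma\times\{0,2\pi\}$ together define a map from $\partial(\sigma\times[0,2\pi])\cong S^p$ to $G_\sigma$. Its class $o_\sigma\in\pi_p(G_\sigma)$ is the obstruction to extending $V$ over $\sigma$.

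To compute the $\sigma$-component of $\partial\zeta(V)$, restrict to $\sigma$ and enlarge $O$ to $\sigma\times O_\sigma$. Both operations commute with $\partial$. The component is then the integral of $\zeta(V)$ over $\partial\sigma$. This is the integral of $\theta(V)$ over $\partial\sigma\times[0,2\pi]$, namely $\pm\theta_p(o_\sigma)$.

But $n\zeta$ is defined on $O_p$, so $\partial\zeta(V)=0$. Since $\theta_p$ is injective, every $o_\sigma$ has finite order. Replacing $V$ by $V^j$ multiplies each $o_\sigma$ by $j$. Hence some power of $V$ extends to an admissible loop $V_1$ over $X_p$, with $\zeta(V_1)=n_1\zeta$ on $O_{p-1}$ for some $n_1\ge1$.

By exactness, the difference $\zeta(V_1)-n_1\zeta|_{O_p}$ comes from the first term of Eq.~(\ref{les}). An element of $\pi_{p+1}(G_\sigma)$ is represented by a loop over $\sigma$ that is the identity on $\partial\sigma$. Since $\theta_{p+1}$ is surjective, some positive multiple $j'$ of the difference equals $\zeta(V_2)$, where $V_2$ is admissible and is the identity over $X_{p-1}$. Then $\zeta(V_1^{j'}V_2^{-1})=j'n_1\zeta|_{O_p}$, which completes the induction.

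\emph{Step 4: the drive.} For $p=d$ we obtain an admissible loop with $\nu(V)=n\gamma$. Each power $V^q$ is admissible too. Approximate $V^q$ uniformly by a smooth loop $V'$ that is the identity near $\alpha=0$ and $2\pi$. The drive defined by the pair $(RV',H_0)$ has edge class $\nu+qn\gamma$. By Eq.~(\ref{comm}), its family is within $3N\eta$ of $\HF$ if the approximation is good enough.

Finally, truncate the Fourier series of this drive in $\bk$. At a sufficiently high order this changes the evolution operator by an arbitrarily small amount, so it preserves the gap and the edge class. Choosing $\eta<\delta/4N$ proves (b). \hfill$\square$

\subsection{The Proposition}

Suppose $j>m$ bands are degenerate at $\bk_*$. On a small ball around $\bk_*$ they are separated from the other bands and have total width less than $\delta/2$. Choose a smooth frame for them there. On the product of the ball with $[0,2\pi]$, let $V$ represent any element of $\pi_{2m+1}(U(j))=\mathbb Z$ in this frame, equal to the identity near the boundary. Let $V$ be the identity on the other bands and outside the ball.

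Then $\|[V,H_0]\|<\delta$, and the drive $(RV,H_0)$ has its strong index shifted by the chosen integer. The weak indices are unchanged, because their tori can be moved off the ball. \hfill$\square$

\section{Regular Drives and Proof of Theorem 2}\label{appC}

\emph{Genericity.} For a constant Hermitian matrix $M$, the map $M\mapsto(1-\psi\psi^\dagger)M\psi$ is onto $\psi^\perp$. By the parametric transversality theorem, $H_0+M$ is regular for almost every $M$. For small $M$, the pair $(R,H_0+M)$ belongs to the nearby drive $H+RMR^\dagger$. Regularity is also an open condition in the $C^1$ topology. Hence regular drives are open and dense.

\emph{Orientation.} At a point of $\ZZ$ with eigenvalue $\epsilon$ and eigenspace $E$, the derivative of $\xi$ is
\begin{equation}
(\mathbf v,\phi)\mapsto(1-\psi\psi^\dagger)(\mathbf v\cdot\partial_{\bk}H_0)\psi+(H_0-\epsilon)\phi,\qquad\phi\perp\psi.\label{dxi}
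\end{equation}
For a regular drive it identifies the normal bundle of $\ZZ$ with the complex bundle $T\PP$, which orients $\ZZ$. At a nondegenerate level the second term is complex linear and invertible on $\psi^\perp$. There the projection $\ZZ\to X$ is a local diffeomorphism that preserves orientation.

\emph{Degenerate points.} Let $\dim E=j\ge2$, and let $\ell(\mathbf v)$ be the traceless part of $\mathbf v\cdot\partial_\bk H_0$ compressed to $E$. The second term of Eq.~(\ref{dxi}) spans $E^\perp$. Regularity therefore says that the image of $\ell$ maps onto $T_{[\psi]}\PP(E)$ for every $\psi\in E$. If $\ell$ had rank $2j-2$, this would trivialize the tangent bundle of $\mathbb{CP}^{j-1}$, whose Euler number is $j$. Hence $\ell$ has rank at least $2j-1$. This gives the descriptions of regularity for $d=2$ and $3$ in the main text.

In a smooth local frame for these $j$ bands, $\ell$ is the derivative of the traceless part of their Hamiltonian. Nearby momenta at which they remain fully degenerate thus lie in a submanifold of codimension at least $2j-1$. The corresponding points of $\ZZ$ lie in a manifold of dimension at most $d-(2j-1)+(2j-2)=d-1$. So degenerate points have measure zero in $\ZZ$. The same argument applies to $\tilde\ZZ$.

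\emph{Components.} The map from $\ZZ$ onto the union of the graphs of $\epsilon_1,\dots,\epsilon_N$ is closed and has connected fibers. Hence $\ZZ$ has one component $\ZZ_b$ for each band group. Counting preimages of a nondegenerate momentum shows that $\ZZ_b\to X$ has degree $\operatorname{rank}\Pi_b$.

\emph{Proof of Theorem 2.} Let $O$ be a tubular neighborhood of $\ZZ$. By the Thom isomorphism, $H_c^{2N-2}(O;\mathbb Z)$ is freely generated by classes $\tau_b$ dual to the $\ZZ_b$.

For $V_b=e^{i\alpha\Pi_b}$, Eq.~(\ref{cross}) forces $\alpha=\pi$ and $(\bk,[\psi])\in\ZZ_b$. Hence $\zeta(V_b)$ is an integer multiple of $\tau_b$. Now integrate both classes over $\PP$. By Lemma 1, $\zeta(V_b)$ gives $\pm\nu_0(V_b)=\pm\operatorname{rank}\Pi_b$. The class $\tau_b$ gives the degree of $\ZZ_b\to X$ up to sign, which is the same number. Thus $\zeta(V_b)=\pm\tau_b$.

For small $\delta$ the set $\{\Var<2\omega\delta\}$ lies in $O$. By Eq.~(\ref{var}), the class $\zeta(R^\dagger R')$ is then an integer combination of the $\zeta(V_b)$. Its image in $H^{2N-2}(X\times\PP)$ gives Eq.~(\ref{lattice}). Conversely, the pair $(R\prod_bV_b^{q_b},H_0)$ has exactly the family $\HF$ and has edge class $\nu+\sum_bq_b\ch(\Pi_b)$. \hfill$\square$

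\section{Proof of Theorem 3}\label{appD}

\emph{Existence of the extension.} Each $\HF(\cdot,\alpha)$ is regular, because conjugation by $R$ is a diffeomorphism of $X\times\PP$ that carries one vector field $\xi$ into the other. Take any smooth extension that is independent of the radius on a collar of the boundary. Add $fM$, where the smooth function $f\ge0$ vanishes exactly on a thinner closed collar. For almost every constant Hermitian $M$ the result is regular, by the same transversality argument as in Appendix~\ref{appC}.

\emph{The Chern character as an Abelian integral.} Let $\mathcal E$ be a Hermitian bundle over a closed oriented manifold $Y$, with a regular Hermitian endomorphism. Let $\mathcal M\subset\PP(\mathcal E)$ be its eigenstate manifold. For every closed form $\kappa$ on $Y$,
\begin{equation}
\int_Y\ch_j(\mathcal E)\wedge\kappa=\frac1{j!}\int_{\mathcal M}c_1(L)^j\wedge\kappa.\label{transfer}
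\end{equation}
This is an instance of the Becker--Gottlieb transfer~\cite{Becker}. Indeed, $\mathcal M$ is dual to the Euler class $e$ of the tangent bundle along the fibers. So we need that the fiber integral of $e\,c_1(L)^j$ is $j!\ch_j(\mathcal E)$. By the splitting principle it suffices to check this for a sum of line bundles. There a constant diagonal endomorphism with distinct entries has $N$ copies of $Y$ as its eigenstate manifold, and $c_1(L)$ restricts to the $N$ Chern roots.

\emph{The gauge $u=R\psi$.} Form a sphere $S^2$ from $D$ and a second disk $D'$, whose oriented boundary is the reversed $\alpha$ circle. Glue trivial bundles over $D\times X$ and $D'\times X$ by $v_D=Rv_{D'}$, and call the result $\mathcal E$. Use the connection $d$ on $D$ and $d+\chi R^{-1}dR$ on $D'$, where $\chi$ rises from $0$ near the center to $1$ near the boundary. Equation~(\ref{clutch}) and the reversed orientation give
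\[
\int_{S^2}\ch_{m+1}(\mathcal E)=\nu_m.
\]

The extension of $\HF$ on $D$ and the function $H_0$ on $D'$ fit together into a regular endomorphism of $\mathcal E$. Its eigenstate manifold is $\mathcal M=\tilde\ZZ\cup(D'\times\ZZ)$. Give $L$ the Berry connection on $\tilde\ZZ$. On $D'\times\ZZ$ give it the Berry connection of $H_0$ plus $\chi a$. These agree along the common boundary. The curvature on $D'\times\ZZ$ is $F_\chi=F_0+d(\chi a)$, and
\begin{equation}
F_\chi^{m+1}=F_0^{m+1}+d\Big(\chi a\wedge\sum_{j=0}^mF_\chi^j\wedge F_0^{m-j}\Big).
\end{equation}
The form $F_0^{m+1}\wedge\kappa$ vanishes, since it has degree $d+2$ and comes from $\ZZ$. Stokes' theorem and Eq.~(\ref{transfer}) now give Eq.~(\ref{hopf}) with $\nu^u=\nu$.

\emph{Other gauges.} Any other gauge is $u=g\,R\psi$, where $g:S^1\times\ZZ\to U(1)$ equals $1$ at $\alpha=0$. Let $q_b$ be the winding of $g$ along $\alpha$ on $\ZZ_b$. Then $F$ is unchanged, and $a$ changes by a closed form cohomologous to $-q_b\,d\alpha/2\pi$. Since $F$ is cohomologous to $F_0$, the right side of Eq.~(\ref{hopf}) changes by
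\begin{equation}
\sum_b\frac{q_b}{m!}\int_{\ZZ_b}F_0^m\wedge\kappa=\sum_bq_b\int_X\ch_m(\Pi_b)\wedge\kappa.
\end{equation}
The equality is Eq.~(\ref{transfer}) for the bundle of the band group.

Finally, $u=R\psi$ obeys $i\partial_tu=(H(\bk,t)-\epsilon)u$. In that gauge $\oint a=(\bar E-\epsilon)/\omega$. Multiplication by $g$ lowers this by $q_b$, which is Eq.~(\ref{qb}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Bukov} M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. \textbf{64}, 139 (2015).
\bibitem{Eckardt} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{Kitagawa} T. Kitagawa, E. Berg, M. Rudner, and E. Demler, Phys. Rev. B \textbf{82}, 235114 (2010).
\bibitem{Rudner} M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys. Rev. X \textbf{3}, 031005 (2013).
\bibitem{Nathan} F. Nathan and M. S. Rudner, New J. Phys. \textbf{17}, 125014 (2015).
\bibitem{Wintersperger} K. Wintersperger \emph{et al.}, Nat. Phys. \textbf{16}, 1058 (2020).
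\bibitem{Fruchart} M. Fruchart, \emph{Complex classes of periodically driven topological lattice systems}, arXiv:1511.06755.
\bibitem{Sadel} C. Sadel and H. Schulz-Baldes, \emph{Topological boundary invariants for Floquet systems and quantum walks}, arXiv:1708.01173.
\bibitem{XZZ} P. Xu, W. Zheng, and H. Zhai, \emph{Topological Micromotion of Floquet Quantum Systems}, arXiv:2106.14628.
\bibitem{Unal} F. N. \"Unal, A. Eckardt, and R.-J. Slager, \emph{Hopf characterization of two-dimensional Floquet topological insulators}, arXiv:1904.03202.
\bibitem{Lapierre} B. Lapierre, T. Neupert, and L. Trifunovic, \emph{$N$-band Hopf insulator}, arXiv:2102.06210.
\bibitem{Kennedy} R. Kennedy, \emph{Topological Hopf-Chern Insulators and the Hopf Superconductor}, arXiv:1604.02840.
\bibitem{Peralta} L. Peralta Gavensky, G. Usaj, and N. Goldman, \emph{The St\v reda Formula for Floquet Systems}, arXiv:2408.13576.
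\bibitem{Schindler} P. M. Schindler and M. Bukov, \emph{Geometric Floquet theory}, arXiv:2410.07029.
\bibitem{Asteria} L. Asteria, K. Sengstock, A. Eckardt, and C. Weitenberg, \emph{Micromotion area as proxy for anomalous Floquet topological systems}, arXiv:2603.25347.
\bibitem{Klein} J. R. Klein, C. L. Schochet, and S. B. Smith, \emph{Continuous trace $C^*$-algebras, gauge groups and rationalization}, arXiv:0811.0771; \emph{From Rational Homotopy to K-Theory for Continuous Trace Algebras}, arXiv:0909.3805.
\bibitem{BottTu} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology} (Springer, 1982).
\bibitem{Spanier} E. H. Spanier, \emph{Algebraic Topology} (McGraw-Hill, 1966).
\bibitem{Bott} R. Bott, Ann. Math. \textbf{70}, 313 (1959); R. Bott and R. Seeley, Commun. Math. Phys. \textbf{62}, 235 (1978).
\bibitem{Serre} J.-P. Serre, Ann. Math. \textbf{58}, 258 (1953).
\bibitem{Douglas} R. G. Douglas and J. Kaminker, \emph{Spectral multiplicity and odd K-theory}, arXiv:0801.2815.
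\bibitem{Becker} J. C. Becker and D. H. Gottlieb, Topology \textbf{14}, 1 (1975).
\end{thebibliography}

\end{document}
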